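\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\p}{\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dd}{\operatorname{div}^2}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Scalar curvature on complete toric manifolds]{Prescribed scalar curvature on complete toric manifolds and homogeneous toric bundles}
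\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\widehat K$-polystability characterizes the scalar curvatures of the toric K\"ahler metrics asymptotic to any given toric metric of bounded geometry. The manifold need not be compact, and the result extends to homogeneous toric bundles. On asymptotically conical manifolds, convex functions with compact support suffice as test functions.
\end{abstract}

\maketitle

\section{\bf Introduction}

The Yau--Tian--Donaldson program asks that scalar curvature equations in K\"ahler geometry be solvable exactly when a stability condition holds. On compact manifolds its analytic side rests on the estimates of Chen and Cheng \cite{CC1,CC2}. Uniform versions of the correspondence for constant scalar curvature are now theorems of Boucksom--Jonsson \cite{BJ}, Darvas--Zhang \cite{DZ} and Trusiani \cite{Tr}.

Let $M$ be a toric manifold with moment image $\bar\Delta$, and let $A\in C^\infty(\bar\Delta)$. Donaldson \cite{D1} measured stability by the functional
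\begin{equation}\label{LA}
\cL_A(f)=\int_{\p\Delta}f\,d\sigma-\int_\Delta Af\,d\mu
\end{equation}
on convex functions. Chen, Li and Sheng \cite{CLS} showed that a uniform lower bound for $\cL_A$ is necessary for $A$ to be a scalar curvature. Li, Lian and Sheng then obtained the following criterion, called relative $\widehat K$-polystability, together with its analogue for homogeneous toric bundles.

\begin{theorem}[\cite{LLS}]\label{LLSthm}
Let $M$ be compact. Then $A$ is the scalar curvature of a toric metric if and only if $\cL_A(f)\ge0$ for all convex $f:\bar\Delta\to\R$, with equality only when $f$ is affine in $\Delta$.
\end{theorem}

Less is known when $\Delta$ is unbounded. There are explicit scalar-flat metrics \cite{CS,AS,AR}, and an existence theory for scalar-flat ALE surfaces \cite{HV}. The closest work on stability is Cifarelli's \cite{Ci}. For exponentially decaying weights on an unbounded polyhedron, he proves that weighted K-stability is necessary. He also proves that it is sufficient on a half-line.

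In this paper we remove the compactness assumption from Theorem \ref{LLSthm}. A metric $g_0$ has \emph{bounded geometry} if it is complete, its injectivity radius is positive, and its curvature is bounded with all covariant derivatives. A metric $g$ is \emph{asymptotic} to $g_0$ if the two are uniformly equivalent and $g-g_0$ is square integrable with all covariant derivatives. Both conditions are automatic on a compact manifold.

\begin{theorem}\label{main}
Let $(M,\omega)$ be a toric manifold of any dimension, compact or not, with a toric metric $g_0$ of bounded geometry. For $A\in C^\infty(\bar\Delta)$ the following are equivalent.
\begin{enumerate}
\item $A$ is the scalar curvature of a toric metric asymptotic to $g_0$.
\item $(\Delta,A)$ is relatively $\widehat K$-polystable.
\item $(\Delta,A)$ is uniformly relatively $K$-polystable.
\end{enumerate}
\end{theorem}

The stability conditions are defined in \S\ref{stab}, and they depend on the behaviour of $g_0$ at infinity. Each has two parts. The first is a linear condition on $A$, which for compact $M$ says that $\cL_A$ vanishes on affine functions. The second is the positivity of an extension of \eqref{LA} on a cone of convex functions.

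No model at infinity is assumed. The theorem applies to conical, cylindrical, Taub--NUT and complex hyperbolic metrics and to their products, and $\Delta$ may have infinitely many facets. For conical ends the criterion becomes explicit.

\begin{theorem}\label{AC}
Suppose either that $M$ is compact, or that $\dim_\C M\ge2$, $g_0$ is asymptotically conical with scalar curvature $A_0$, and $A-A_0=O(r^{-2-\nu})$ for some $\nu>0$. The following are equivalent.
\begin{enumerate}
\item $\cL_A(f)\ge0$ for every Lipschitz convex function $f$ with compact support in $\bar\Delta$, with equality only when $f$ is affine.
\item $A$ is the scalar curvature of some toric metric, complete or not.
\item $A$ is the scalar curvature of a toric metric $g$ with $g-g_0=O(r^{-\nu'})$ for some $\nu'>0$.
\end{enumerate}
\end{theorem}

The compact case, where the decay conditions are void, gives back Theorem \ref{LLSthm}. We also allow non-compact fibres in the second theorem of \cite{LLS}. The notation is explained in Section \ref{bundles}.

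\begin{theorem}\label{bundlethm}
Let $(M,g_0)$ be as in Theorem \ref{main}. Let $G\times_KM$ be a homogeneous toric bundle whose Duistermaat--Heckman polynomial $\D$ satisfies \eqref{weight}. Then $A+h_G$ is the scalar curvature of an invariant metric $\mathcal G_u$ asymptotic to $\mathcal G_{u_0}$ if and only if $(\Delta,\D,A)$ is relatively $\widehat K$-polystable.
\end{theorem}

\begin{remark}
Some hypothesis at infinity is unavoidable. Examples \ref{ex1} and \ref{ex2} show that Theorem \ref{LLSthm} is false if compactness is simply deleted. We do not treat collapsing ends, nor the finite weighted volume setting of \cite{Ci}. We obtain compactly supported test functions only in the setting of Theorem \ref{AC}.
\end{remark}

\begin{remark}
The proof in \cite{LLS} bounds the entropy and then quotes \cite{CC1}. In infinite volume the potentials along the continuity path can be unbounded, and the $C^0$ estimate of \cite{CC1} is not available. We absorb the unbounded part of the potential into a moving background metric, and we prove a $C^0$ estimate by Alexandrov's contact set argument.

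Several ideas are borrowed. The use of envelopes for uniform estimates goes back to Guedj--Lu \cite{GL}, and the iteration on level sets to De Giorgi and Ko\l odziej. Our second order estimates localize those of Chen--Cheng. The extraction of a destabilizing function follows Donaldson \cite{D1}, and the last truncation in Lemma \ref{null} comes from \cite{LLS}.
\end{remark}

Section \ref{prelim} sets up coordinates, function spaces and stability. Section \ref{est} contains the a priori estimate, and Section \ref{proof} the proof of Theorem \ref{main}. Bundles are treated in Section \ref{bundles}. In Section \ref{destab} we study destabilizing functions, prove Theorem \ref{AC} and give the two examples.

\section{\bf Preliminaries}\label{prelim}

A \emph{toric manifold} is a connected symplectic manifold $(M^{2n},\omega)$ with an effective Hamiltonian $T^n$-action and a proper moment map. The moment map identifies $M/T^n$ with a closed convex set $\bar\Delta$ which is locally a Delzant polytope \cite{KL}. Its interior is $\Delta=\{l_i>0\}$, where the $l_i$ are affine with primitive integral differentials. On the facet $\{l_i=0\}$ the measure $d\sigma$ is given by $|dl_i\wedge d\sigma|=d\mu$. We identify functions on $\bar\Delta$ with invariant functions on $M$.

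A \emph{toric metric} with \emph{potential} $u$ is a K\"ahler metric on $(M,\omega)$ given in action-angle coordinates by
$$g_u=\tfrac12u_{ij}\,d\xi_id\xi_j+2u^{ij}\,d\theta_id\theta_j .$$
We write $u^{-1}$ for the inverse Hessian $(u^{ij})$. At a point lying on exactly $k$ facets we use affine coordinates $\xi$, not necessarily integral, whose first $k$ members are the corresponding $l_i$. Put $z_i=\sqrt{\xi_i}\,e^{\ii\theta_i}$ for $i\le k$, put $z_i=1$ for $i>k$, and let $e_i=|z_i|^2$. By \cite{Gu,Ab}, $u$ is a potential if and only if, near each such point,
\begin{equation}\label{guil}
u=\sum_{i\le k}\xi_i\log\xi_i+h,\qquad h\text{ is smooth},\qquad \mathsf G:=(\bar z_iz_ju_{ij})>0
\end{equation}
up to the boundary. For an invariant function $h$ and $i\le k$,
\begin{equation}\label{whit}
\frac{\p h}{\p\xi_i}=\int_0^1h_{z_i\bar z_i}(\dots,\sqrt s\,z_i,\dots)\,ds .
\end{equation}
So bounds for all derivatives in $\xi$ are equivalent to bounds for all derivatives in the variables $(z_1,\dots,z_k,\xi_{k+1},\dots,\xi_n)$.

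Fix $g_0=g_{u_0}$ of bounded geometry. In order to prove Theorems \ref{main} and \ref{bundlethm} together, we carry a weight
\begin{equation}\label{weight}
\D=D_1\cdots D_d,\qquad D_\alpha\text{ affine},\qquad\inf_\Delta D_\alpha>0,\qquad\sup_M|\nabla\log D_\alpha|_{g_0}<\infty .
\end{equation}
From now on $d\mu$ and $d\sigma$ include the factor $\D$, as do all $L^p$ norms on $\Delta$ and $M$. We set
$$\dd\gamma=\D^{-1}(\D\gamma^{ij})_{ij},\qquad\cS(u)=-\dd u^{-1},\qquad A_0=\cS(u_0).$$
For Theorem \ref{main} one takes $\D=1$. Then $\cS(u)$ is the scalar curvature of $g_u$ \cite{Ab}, normalized as the trace of the Ricci form.

\subsection{Bounded geometry}

\begin{lemma}\label{boxes}
There are coordinate systems as above, indexed by $a$, with numbers $r_a\in[c,1]$ and boxes $Q_a(t)=[0,tr_a]^k\times[-tr_a,tr_a]^{n-k}\subset\bar\Delta$, $t\le4$, such that the following hold uniformly in $a$.
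\begin{enumerate}
\item The $Q_a(1)$ cover $\bar\Delta$. Each $Q_a(4)$ meets boundedly many others, and the corresponding changes of coordinates are bounded.
\item On $Q_a(4)$, $u_0$ has the form \eqref{guil}, with $\mathsf G\ge c$ and with $D^2h$ bounded in every $C^m$.
\item $J_a:=\mu(Q_a(2))\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
An affine function $\ell$ is a Killing potential. So its derivatives near a point of $M$ are controlled by $|\nabla\ell|+|\nabla^2\ell|$ at that point. Call coordinates centred at $q\in M$ a \emph{$\Lambda$-frame} if, at $q$, the functions $\xi_{k+1},\dots,\xi_n$ have orthonormal gradients and Hessians bounded by $\Lambda$.

A $\Lambda$-frame satisfies (2) on a box of size $r(\Lambda)$. To see this, restrict to the slice $\exp_q(\C^k\oplus\operatorname{span}_\R\nabla\xi_i)$, with linear coordinates $(w,t)$. Here $\C^k$ is the space rotated by the stabilizer of $q$. By \eqref{whit}, $\xi_i$ and $u_0^{ij}=\frac12\langle\nabla\xi_i,\nabla\xi_j\rangle$ are functions of $(|w_1|^2,\dots,|w_k|^2,t)$ with bounded derivatives. For $i\le k$, $\xi_i$ is $\frac12|w_i|^2$ times a function equal to $1$ at $q$. By the inverse function theorem, $u_0^{ij}$ has bounded $\xi$-derivatives on a box of definite size.

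Put $\mathbf e=\operatorname{diag}(e_i)$ and $I_k=\operatorname{diag}(1,\dots,1,0,\dots,0)$. The smooth matrix
$$\mathbf e^{-1}u_0^{-1}=(I_k+D^2h\cdot\mathbf e)^{-1}$$
has bounded derivatives, and its determinant at $q$ is $2^{k-n}$. Inverting it on a smaller box gives (2).

We claim that every sequence $p_j\in M$ has a subsequence for which there are $\Lambda$-frames, with $\Lambda$ fixed, at points $q_j$ with $d(p_j,q_j)\to0$. Pass to a smooth limit in normal coordinates at $p_j$. Choose bases of the affine functions vanishing at $p_j$ which are orthonormal for $|\nabla\ell|^2+|\nabla^2\ell|^2$. Along a subsequence they converge to a basis of an $n$-dimensional space of Poisson commuting Killing potentials.

Let $k$ be the dimension of the subspace of those that are critical at $0$, and let $\ell_{k+1},\dots,\ell_n$ span a complement. The gradients of the latter span an isotropic space, so their complex span has an orthogonal complement $\C^k$. The Hessians of the critical elements commute and annihilate that complex span. They therefore form a $k$-dimensional commuting space of Hermitian operators on $\C^k$. One of them, $\nabla^2\ell_0$, is the identity of $\C^k$.

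For $(w,c)\in\C^k\times\R^{n-k}$, consider the condition that $d(\ell_0+\sum c_i\ell_i)$ annihilates $\C^k$ and the $\nabla\ell_i$ at the point $w$. The solution $(0,0)$ is nondegenerate, so it persists for large $j$ and gives points $q_j\to0$. The differential also annihilates the $J\nabla\ell_i$, so it vanishes at $q_j$. The Hessian there has rank at least $2k$, so $q_j$ lies on at least $k$ facets. It lies on at most $k$, since the $d\ell_i$ stay independent. Orthonormalizing the gradients of the $\ell_i$ proves the claim.

By the claim there is $\Lambda_0$ such that every point lies in the box $Q(1/2)$ of a $\Lambda$-frame, for some integer $\Lambda\le\Lambda_0$. Take these boxes for the points of a maximal $c$-separated subset of $M/T^n$. Then (1) follows from volume comparison and the first paragraph. Finally, (3) holds because the preimage of a box contains a ball of definite radius.
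\end{proof}

This proof is local, and its constants depend only on the bounds for the geometry near the point considered. By \eqref{weight}, each $D_\alpha$ is comparable to a constant on each box.

Write $Q_a=Q_a(2)$, and let $Q_a^*$ be the union of the boxes $Q_{a'}(4)$ that meet $Q_a(4)$. Let $\p v$ denote the gradient in the coordinates of a box. Let $|v|_{m,a}$ be the $C^{m,1/2}$ norm on $Q_a$ in the variables $(z_1,\dots,z_k,\xi_{k+1},\dots,\xi_n)$. It is equivalent to the H\"older norm defined by $g_0$. Put
$$[v]_{m,a}=\inf_{\ell\text{ affine}}|v-\ell|_{m,a},\qquad\|v\|_m^2=\sum_aJ_a[v]_{m,a}^2,$$
$$|D^2v|^2=u_0^{ik}u_0^{jl}v_{ij}v_{kl}\asymp\sum e_ie_jv_{ij}^2,\qquad\varepsilon_a(v)=J_a^{-1}\int_{Q_a^*}|D^2v|\,d\mu .$$
A prime on a norm means that it is taken over $Q_a(3)$.

A potential is \emph{regular} if it satisfies Lemma \ref{boxes}(2), with its own constants. The coefficients of $g_u$ are smooth functions of the point and of $D^2h$, and $D^2h$ is recovered from $g_u$ as above. So by \eqref{whit} and Sobolev embedding, $g_u$ is asymptotic to $g_0$ exactly when $u$ belongs to
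$$\mathbf S=\{u\text{ regular}:\ \|u-u_0\|_m<\infty\text{ for all }m\}.$$

\subsection{Holomorphic coordinates}

We realize $\cS(u)$ as a scalar curvature by the Calabi ansatz over a flat base, cf.\ \cite{ACGT}. Let $X=M\times\C^d$, let $\eta$ be the coordinate on $\C^d$, and put $N=n+d$. Thus $X=M$ when there is no weight. Write $D_\alpha=\langle p_\alpha,\xi\rangle+c_\alpha$ and
$$x=\nabla u(\xi),\qquad\phi(x)=\langle x,\xi\rangle-u(\xi),\qquad y=x-\sum|\eta_\alpha|^2p_\alpha .$$
Take $y/2+\ii\theta$ and $\eta$ as holomorphic coordinates, and $\Phi=\phi(x)+\sum c_\alpha|\eta_\alpha|^2$ as K\"ahler potential.

Translations of $\C^d$ lift to holomorphic isometries preserving $x$, so we may always compute at $\eta=0$. There the complex Hessian of $\Phi$ is
\begin{equation}\label{block}
D^2\phi\oplus\operatorname{diag}\big(D_\alpha(\nabla\phi)\big).
\end{equation}
Its determinant is $\D/\det D^2u$. The Laplacian on functions of $\xi$ is $\D^{-1}\p_i(\D u^{ij}\p_j)$. Since $(u^{ij})_j=-u^{ij}\p_j\log\det D^2u$, the scalar curvature is $\cS(u)$.

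In a box we normalize $u$ by an affine function and use the coordinates
\begin{equation}\label{hol}
e^{y_i/2+\ii\theta_i}\ \ (i\le k),\qquad y_i/2+\ii\theta_i\ \ (i>k),\qquad\sqrt{c_\alpha}\,\eta_\alpha .
\end{equation}

\begin{lemma}\label{dict}
If $u$ is regular, then on balls of fixed size in the coordinates \eqref{hol}, $\Phi$ has bounded derivatives and $(\Phi_{i\bar j})\ge c$. In particular $X$ has bounded geometry. Conversely, these bounds on such a ball imply \eqref{guil}, with uniform bounds, on a neighbourhood of fixed size of the corresponding point in $\{\xi_1,\dots,\xi_k\ge0\}$.
\end{lemma}

\begin{proof}
Put $s_i=e^{x_i}=\xi_ie^{1+h_i}$ for $i\le k$, and $s_i=x_i$ for $i>k$. The map $\xi\mapsto s$ preserves the faces and has bounded derivatives. Its Jacobian is $\det\mathsf G\prod_{i\le k}e^{1+h_i}\ge c$, so it is uniformly locally invertible. Also $\phi=\sum_{i\le k}\xi_i+\langle\xi,\p h\rangle-h$, and $|p_\alpha|\le Cc_\alpha$ in the coordinates of the box. This gives the first statement.

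Conversely, $\xi=\nabla_x\phi$ is a function of $s$ with bounded derivatives, and its Jacobian is the determinant of the fibre block of $(\Phi_{i\bar j})$. For $i\le k$ the function $\xi_i$ is nonnegative, vanishes at $s_i=0$, and satisfies $\p\xi_i/\p s_i=\Phi_{i\bar i}$. Hence $\xi_i/s_i\ge c$. Now invert the map, and use $h_i=\log(s_i/\xi_i)-1$ for $i\le k$ and $h_i=s_i$ for $i>k$.
\end{proof}

\subsection{Function spaces}

Take a partition of unity $\zeta_a$ with bounded derivatives, with $\zeta_a$ supported in $Q_a$. Let $\pi_a$ be the $L^2(Q_a)$-projection onto affine functions, and define the smoothing operator
$$Pv=\sum_a\zeta_a\,\pi_av .$$
It fixes affine functions and preserves $C_c^\infty(\bar\Delta)$.

\begin{lemma}\label{poinc}
Let $\Psi(t)=t$ or $\Psi(t)=\min(t,t^2)$. Then
$$\int_{Q_a}\Psi\big(|v-Pv|+|\p(v-Pv)|+[Pv]_{m,a}\big)\,d\mu\le C_m\int_{Q_a^*}\Psi(|D^2v|)\,d\mu .$$
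For $\Psi(t)=t$, the Hessian may be a measure on $\Delta$.
\end{lemma}

\begin{proof}
Let $w$ be a function on $[0,3r]$ with mean $\bar w$ over $[r,2r]$. Then $|w(t)-\bar w|\le\int_{\min(t,r)}^{3r}|w'|$. By Hardy's inequality, the right side is obtained from $t|w'|$ by a positive operator which is bounded on $L^1$ and on $L^2$.

Apply this to $w=v_i$, first in the variable $\xi_i$ and then in the others. In the last $n-k$ variables use the unweighted version. After the first averaging we have $e_i\ge c$, so the quantity $e_j|v_{ij}|$ that occurs is always at most $C|D^2v|$. Integrating once more gives
\begin{equation}\label{Ta}
|v-\pi_av|+|\p(v-\pi_av)|\le T_a|D^2v|\quad\text{on }Q_a(3),
\end{equation}
where $T_a$ is positive, linear, and uniformly bounded on $L^1$ and $L^2$.

If $Q_a$ meets $Q_{a'}$, then $Q_a(3)\cap Q_{a'}(3)$ contains a cube of definite size. Hence $|\pi_av-\pi_{a'}v|\le C\varepsilon_a(v)$ on $Q_a$. This proves the case $\Psi(t)=t$, and measures are handled by approximation. For the other case, split $|D^2v|$ into its parts above and below $1$.
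\end{proof}

Consider symmetric tensors which in each box have the form $\gamma^{ij}=e_ie_j\beta_{ij}$ with $\beta$ smooth. We call $\gamma$ \emph{decaying} if moreover $\sum J_a|\beta|^2_{m,a}<\infty$ for all $m$. The pointwise norm $|\gamma|$, dual to $|D^2v|$, is then in $L^2$ and tends to zero at infinity. For $u,u'\in\mathbf S$ the tensor $u^{-1}-u'^{-1}=u^{-1}D^2(u'-u)\,u'^{-1}$ is decaying.

\begin{lemma}\label{ibp}
Let $\psi$ have compact support in $\bar\Delta$, with $\int_\Delta|D^2\psi|\,d\mu<\infty$. For every potential $u$ and every $\gamma$ of the above form,
$$\int_\Delta u^{ij}\psi_{ij}\,d\mu=\int_{\p\Delta}\psi\,d\sigma-\int_\Delta\cS(u)\psi\,d\mu,\qquad\int_\Delta\gamma^{ij}\psi_{ij}\,d\mu=\int_\Delta\psi\dd\gamma\,d\mu .$$
\end{lemma}

\begin{proof}
By Lemma \ref{poinc}, $\psi\in W^{1,1}$, so we may assume that it is supported in one box. Multiply the tensor by $\prod_{i\le k}\chi(\xi_i/\epsilon)$, where $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$, and integrate by parts once. The $j$-th column of the tensor is divisible by $e_j$. So the coefficients containing $\chi'$ are bounded, and they tend to zero pointwise. Now apply the divergence theorem. The boundary density on $\{\xi_i=0\}$ is $\p_iu^{ii}=1$ in the first case and $\p_i\gamma^{ii}=0$ in the second.
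\end{proof}

The same computation shows that if $f\in W^{1,1}_{\rm loc}(\bar\Delta)$ is convex, then $|D^2f|$ has finite mass on bounded sets.

Let $\cH$ be the space of functions $v$ for which there are $\psi_j\in C_c^\infty(\bar\Delta)$ with $\|D^2(v-\psi_j)\|_{L^2}\to0$. Modulo affine functions it is a Hilbert space. By Lemma \ref{poinc}, $P$ preserves $\cH$ and $\|Pv\|_m\le C_m\|D^2v\|_{L^2}$.

For $m\ge4$, let $\mathcal X^m$ be the space of $v\in\cH$ with $\|v\|_m<\infty$, modulo affine functions. Let $\mathcal Y^m$ be the Banach space of functions $B$ such that
\begin{equation}\label{Y}
\sum_aJ_a|B|^2_{m-4,a}<\infty,\qquad\Big|\int_\Delta B\psi\,d\mu\Big|\le C\|D^2\psi\|_{L^2}\quad\text{for }\psi\in C_c^\infty(\bar\Delta).
\end{equation}
The integral in \eqref{Y} extends by continuity to a functional $\langle B,v\rangle$ on $\cH$.

The linearization of $\cS$ at $u$ is $L_uv=\dd(u^{-1}D^2v\,u^{-1})$. Up to a constant, its quadratic form is the weighted $L^2$ norm squared of the $J$-anti-invariant Hessian. So $L_u$ is the weighted Lichnerowicz operator, which is elliptic on $M$. If $u$ is regular, interior Schauder estimates and \eqref{Ta} give
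\begin{equation}\label{schauder}
[v]_{m,a}\le C\big(|L_uv|'_{m-4,a}+\varepsilon_a(v)\big).
\end{equation}

\begin{lemma}\label{iso}
If $u$ is regular, then $L_u:\mathcal X^m\to\mathcal Y^m$ is an isomorphism.
\end{lemma}

\begin{proof}
Given $B$, the Riesz theorem provides $v\in\cH$, unique modulo affine functions, with $\int u^{ik}u^{jl}v_{ij}\psi_{kl}\,d\mu=\langle B,\psi\rangle$ for all $\psi\in\cH$. By Lemma \ref{ibp} and averaging over $T^n$, $L_uv=B$ holds on $M$ in the sense of distributions. Apply elliptic regularity, and sum the squares of \eqref{schauder} with the weights $J_a$.
\end{proof}

\subsection{Relative $\widehat K$-polystability and uniform $K$-polystability}\label{stab}

Call $A$ \emph{admissible} if $B=A-A_0$ lies in $\mathcal Y^m$ for all $m$. Our test functions form the cone
$$\cC=\Big\{f\text{ convex on }\Delta:\ \cM(f):=\int_\Delta u_0^{ij}f_{ij}\,d\mu<\infty,\quad f\in\cH+L^1\Big\}.$$
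For admissible $A$ and $f=f_1+f_2\in\cC$, with $f_1\in\cH$ and $f_2\in L^1$, set
$$\cL_A(f)=\cM(f)-\langle B,f_1\rangle-\int_\Delta Bf_2\,d\mu .$$

\begin{lemma}\label{tensor}
$A$ is admissible if and only if $A-A_0=\dd\gamma$ for a decaying tensor $\gamma$. For every such $\gamma$ and every $f\in\cC$,
\begin{equation}\label{Lgamma}
\cL_A(f)=\int_\Delta(u_0^{ij}-\gamma^{ij})f_{ij}\,d\mu .
\end{equation}
In particular $\cL_A(f)$ does not depend on the decomposition of $f$.
\end{lemma}

\begin{proof}
If $A$ is admissible, solve $L_{u_0}v=B$ and take $\gamma=u_0^{-1}D^2v\,u_0^{-1}$. The converse follows from Lemma \ref{ibp}. By density, $\int\gamma^{ij}(f_1)_{ij}\,d\mu=\langle B,f_1\rangle$. Moreover
$$\int\gamma^{ij}(f_2)_{ij}\,d\mu=\sum_a\int f_2\dd(\zeta_a\gamma)\,d\mu=\int Bf_2\,d\mu .$$
The convergence is absolute, since $f_2\in L^1$ and $D^2f_2$ is a finite measure plus an $L^2$ tensor.
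\end{proof}

By Lemma \ref{ibp}, $\cL_A$ agrees with \eqref{LA} when $f$ has compact support. If $M$ is compact, Lemma \ref{poinc} shows that $A$ is admissible exactly when \eqref{LA} vanishes on affine functions.

\begin{defn}
$(\Delta,\D,A)$ is \emph{relatively $\widehat K$-polystable} if $A$ is admissible and $\cL_A(f)>0$ for every $f\in\cC$ that is not affine. It is \emph{uniformly relatively $K$-polystable} if $A$ is admissible and $\cL_A\ge\lambda\cM$ on $\cC$ for some $\lambda>0$. We omit $\D$ from the notation when $\D=1$.
\end{defn}

\section{\bf Estimates of potentials}\label{est}

For potentials $u,u'$, let $\lambda_i$ be the eigenvalues of $D^2u'$ with respect to $D^2u$, and put
$$\cE(u,u')=(u^{ij}-u'^{ij})(u'-u)_{ij}=\sum_i\frac{(\lambda_i-1)^2}{\lambda_i}.$$

\begin{theorem}\label{apriori}
Let $\hat u_j$ be uniformly regular potentials. Let $u_j=\hat u_j+\rho_j$ be regular potentials with $|\cS(u_j)|_{m,a}\le C_m$ for all $m,a,j$. Assume the following.
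\begin{enumerate}
\item[(a)] For fixed $j$ and $m$, $|\rho_j|_{m,a}\to0$ as $Q_a$ goes to infinity.
\item[(b)] $\int_{Q_a}\big(|\rho_j|+\cE(u_0,u_j)\big)\,d\mu\le CJ_a$.
\item[(c)] For every $\epsilon>0$ there is a compact $K\subset\bar\Delta$ such that, for large $j$,
$$\mu\{\xi\notin K:\ |\rho_j|+|\p\rho_j|+|D^2\rho_j|>\epsilon\}\le\epsilon .$$
\end{enumerate}
Then the $u_j$ are uniformly regular.
\end{theorem}

We drop the index $j$, which is taken large. No constant below depends on it.

Put $u_s=\hat u+s\rho$. The vector field $-u_s^{ik}\rho_k\p_i$ lifts to a bounded smooth field on $M$. Its time-one flow sends $\hat\xi$ to the point $\xi$ with
$$\nabla u(\xi)=\nabla\hat u(\hat\xi)=:x ,$$
and so it identifies the two complex structures on $X$. In this section $\hat\omega$ and $\omega=\hat\omega+\ii\p\bar\p\varphi$ denote the two K\"ahler forms on this complex manifold, where $\varphi=\phi-\hat\phi$. We have
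\begin{equation}\label{phirho}
\varphi=-\rho(\xi)-b(\xi,\hat\xi),\qquad b(\zeta,\hat\xi):=\hat u(\zeta)+\hat\phi(x)-\langle x,\zeta\rangle\ge0 .
\end{equation}

Let $\square$ and $\hat\square$ be the Laplacians of $\omega$ and $\hat\omega$. Put $F=\log(\omega^N/\hat\omega^N)$, $T=\tr_\omega\hat\omega$ and $\Theta=\tr_{\hat\omega}\omega$. Then
$$d\mu(\xi)=e^Fd\mu(\hat\xi),\qquad\square F=-\cS(u)+\tr_\omega\operatorname{Ric}(\hat\omega),\qquad\square\varphi=N-T .$$
Hence there is a constant $\Lambda$ such that $W=F-\Lambda\varphi$ satisfies
\begin{equation}\label{W}
\square W\ge T-C,\qquad\square(F+\Lambda\varphi)\le C-T .
\end{equation}
By (a), $\varphi$ and $F$ tend to zero at infinity in $\bar\Delta$.

A convex function with bounded $L^1$ norm on a box is bounded below. It is also bounded, together with its gradient, away from the boundary of the box. So (b) gives
\begin{equation}\label{conv}
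\rho\ge-C,\qquad\varphi\le C,\qquad|\rho|+|\p\rho|\le C_\epsilon\ \text{ on }\Delta_\epsilon:=\{l_i\ge\epsilon\text{ for all }i\}.
\end{equation}

\begin{lemma}\label{chain}
The segment from $\xi$ to $\hat\xi$ is covered by a chain of at most $C(1+b(\xi,\hat\xi))$ boxes.
\end{lemma}

\begin{proof}
With $w(t)=\hat u(\xi+t(\hat\xi-\xi))$ we have $b(\xi,\hat\xi)=\int_0^1tw''\,dt$. In each box $D^2\hat u\ge cI$. Suppose that the segment, starting in $Q_a(1)$, leaves $Q_a(2)$ after time $t_0$. Then $w''\ge c/t_0^2$ during that time, which contributes at least $c/2$ to the integral.
\end{proof}

Let $\fm(s)=\mu\{\xi:W>s\}$.

\begin{lemma}\label{small}
For every $\epsilon_0>0$ there is $s_0>0$ such that $\fm(s_0)\le\epsilon_0$ for all large $j$.
\end{lemma}

\begin{proof}
We use \eqref{phirho} and the formula
$$e^F=\frac{\D(\xi)\det D^2\hat u(\hat\xi)}{\D(\hat\xi)\det D^2u(\xi)} .$$
In a box, $\det D^2\hat u\asymp\prod e_i^{-1}$.

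Suppose first that $|\rho|+|\p\rho|+|D^2\rho|$ is below a small fixed constant at $\xi\in Q_a(1)$. We have $\nabla\hat u(\hat\xi)=\nabla\hat u(\xi)+\p\rho(\xi)$, and $\nabla\hat u$ is injective. The local invertibility of $\xi\mapsto s$ in Lemma \ref{dict} shows that $\hat\xi\in Q_a$, with $\hat\xi_i\asymp\xi_i$ for $i\le k$. Also $b(\xi,\hat\xi)\le\langle\p\rho(\xi),\hat\xi-\xi\rangle$. So $W\le C$ at this point.

Suppose next that $\xi\in\Delta_\epsilon$ and $\cE(u_0,u)(\xi)\le1/\epsilon$. Let $\ell$ be the tangent plane of $u$ at $\xi$. The function $\ell-\hat u$ is concave and lies below $\rho$. It equals $\rho(\xi)$ at $\xi$ and $\rho(\xi)+b(\xi,\hat\xi)$ at $\hat\xi$. The midpoint of these two points lies in $\Delta_{\epsilon/2}$, so \eqref{conv} gives $b(\xi,\hat\xi)\le C_\epsilon$.

Choose a box with $\hat\xi\in Q_a(1)$, and normalize $\hat u$ to be bounded there. By Lemma \ref{chain} and \eqref{conv}, $x=\nabla u(\xi)$ is bounded by $C_\epsilon$ in the coordinates of this box. Thus $\hat\xi_i\ge c_\epsilon$ for $i\le k$, and $W\le C_\epsilon$.

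By (c), the first case covers the complement of a compact set $K$ up to measure $\epsilon_0/2$. By (b), the second case covers $K$ up to measure $\epsilon_0/2$ when $\epsilon$ is small.
\end{proof}

\begin{lemma}\label{C0}
$|F|+|\varphi|+b(\xi,\hat\xi)\le C$.
\end{lemma}

\begin{proof}
Let $\kappa\ge1$ and $s>0$. Let $\Sigma$ be the set of $\zeta\in\Delta$ for which the function
$$x\longmapsto\kappa(W-s)-b(\zeta,\hat\xi)$$
is positive somewhere. The set $\{W\ge s\}$ is compact in $\bar\Delta$, and on it $b(\zeta,\hat\xi)\to\infty$ as $\hat\xi\to\p\Delta$. So for $\zeta\in\Sigma$ the function has an interior maximum. At this point
$$W>s,\qquad\zeta=\nabla(\hat\phi-\kappa W),\qquad D^2(\hat\phi-\kappa W)\ge0 .$$
By \eqref{block}, the form $\hat\omega-\kappa\ii\p\bar\p W$ is nonnegative there. By \eqref{W}, its $\omega$-trace is at most $C\kappa$. The arithmetic-geometric mean inequality gives
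$$\D(\zeta)\det D^2(\hat\phi-\kappa W)\le(C\kappa)^N\,\D(\xi)\det D^2\phi .$$
By the area formula,
\begin{equation}\label{abp}
\mu(\Sigma)\le(C\kappa)^N\fm(s).
\end{equation}

Put $\vartheta_a=\mu(\Sigma\cap Q_a)/J_a$. For $\hat\xi\in Q_a(1)$ put $\lambda=1+\sum_{i\le k}|\log\hat\xi_i|$. For $t,t'\in(0,2]$ we have
$$t'\log(t'/t)-t'+t\le|t'-t|\,(1+|\log t|).$$
Hence $b(\zeta,\hat\xi)\le C\lambda|\zeta-\hat\xi|$ for $\zeta\in Q_a$. If $\vartheta_a<1$, the distance from $\hat\xi$ to $(Q_a\cap\Delta)\setminus\Sigma$ is at most $C\vartheta_a^{1/n}$. The definition of $\Sigma$ then yields
\begin{equation}\label{point}
\kappa(W-s)\le C_1\vartheta_a^{1/n}\lambda\qquad\text{for }\hat\xi\in Q_a(1),
\end{equation}
where $C_1\ge1$ does not depend on $\kappa$ or $s$.

Fix $\kappa=4C_1$. By Lemma \ref{small}, \eqref{abp} and $J_a\ge c$, there is $s_0$ such that $\vartheta_a<1$ for all $a$ and all $s\ge s_0$. Taking $s=s_0$ in \eqref{point} and using $\varphi\le C$, we get $e^F\le Ce^{\lambda/4}$. For $s\ge s_0$ and $t>0$ it follows that
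$$t^{2n}\fm(s+t)\le\int(W-s)_+^{2n}e^Fd\mu(\hat\xi)\le C\sum_aJ_a\vartheta_a^2\le C\mu(\Sigma)^2\le C\fm(s)^2 .$$
De Giorgi's iteration lemma gives $\fm(s_0+C)=0$. Thus $W\le C$, and so $F\le C$.

At a negative minimum of $\varphi$ we have $F\ge0$, hence $-\Lambda\varphi\le W\le C$. At a negative minimum of $F+\Lambda\varphi$, \eqref{W} gives $Ne^{-F/N}\le T\le C$. So $\varphi$ and $F$ are bounded. The bound for $b$ follows from \eqref{phirho} and \eqref{conv}.
\end{proof}

The two remaining steps adapt the computations of \cite{CC1,CC2}.

\begin{lemma}\label{Lp}
For every $p<\infty$, the functions $\Theta$ and $T$ are uniformly bounded in $L^p$ on unit $\hat\omega$-balls.
\end{lemma}

\begin{proof}
By bounded geometry there is a smooth function $\varrho$, with bounded first and second derivatives, which differs by at most $C$ from the distance to the centre of the ball. The Aubin--Yau inequality reads $\square\log\Theta\ge\hat\square F/\Theta-C_0T$. Choose $\Lambda'$ so that $V=F+\Lambda'\varphi+\varrho$ satisfies $\square V\le C-(C_0+1)T$. Put
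$$q=\log\Theta-(p+1)V,\qquad Z=(p+1)V-F .$$
Since $\hat\square\varphi\le\Theta$ and $\Theta\ge c$, we have
$$\square q\ge\frac{\hat\square Z}{p\,\Theta}+T-C_p,\qquad e^{pq}\Theta^{-1}\omega^N=e^{(p-1)q-Z}\hat\omega^N .$$
Volume grows at most exponentially, and for each $j$ all derivatives of $\varphi$ are bounded. So for large $p$ we may integrate by parts on $X$. Using $|\p q|^2_{\hat\omega}\le\Theta|\p q|^2_\omega$, we find
\begin{align*}
\int e^{(p-1)q-Z}\,\hat\square Z\,\hat\omega^N&=\int e^{(p-1)q-Z}\big(|\p Z|_{\hat\omega}^2-(p-1)\operatorname{Re}\langle\p q,\p Z\rangle_{\hat\omega}\big)\hat\omega^N\\
&\ge-\frac{p^2}4\int e^{pq}|\p q|_\omega^2\,\omega^N .
\end{align*}
On the other hand, $\int e^{pq}\,\square q\,\omega^N=-p\int e^{pq}|\p q|^2_\omega\,\omega^N$. Therefore $\int e^{pq}(T-C_p)\,\omega^N\le0$.

On the set $\{T\le C_p+1\}$, the function $\Theta\le e^FT^{N-1}$ is bounded. Hence
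$$\int e^{pq}\,\omega^N\le C\int e^{-p(p+1)\varrho}\,\hat\omega^N\le C .$$
This bounds $\Theta$ in $L^p$ on the ball. For $T$, use $T\le e^{-F}\Theta^{N-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Work in a coordinate ball of Lemma \ref{dict} for $\hat u$, with $\Phi=\hat\Phi+\varphi$. We now take $F$ and $\Theta$ with respect to the Euclidean metric. The bounds above persist, and $\square F=-\cS(u)$ and $\operatorname{Ric}(\omega)=-\ii\p\bar\p F$.

By Lemmas \ref{chain} and \ref{C0}, $\xi$ and $\hat\xi$ are joined by a bounded chain of boxes. So $\cS(u)$ has bounded $\xi$-derivatives in the coordinates of the box of $\hat\xi$. The Killing fields of these coordinates have bounded $\hat\omega$-length. Hence $|\p\cS(u)|^2_\omega\le C\Theta$.

With norms and covariant derivatives taken for $\omega$, Bochner's formula gives
\begin{align*}
e^{-F/2}\,\square\big(e^{F/2}|\p F|^2\big)={}&|F_{,ij}+\tfrac12F_iF_j|^2+|F_{i\bar j}|^2\\
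&-2\operatorname{Re}\langle\p\cS(u),\p F\rangle-\tfrac12\cS(u)|\p F|^2 .
\end{align*}
Differentiating $\log\det\Phi_{i\bar j}=F$ twice gives $\square\Theta\ge-\Theta|F_{i\bar j}|$. So $U=e^{F/2}|\p F|^2+\Theta$ satisfies $\square U\ge-C\Theta U$. For a cutoff function $0\le\chi\le1$ and $p\ge2$, this implies
$$\int|\p(\chi U^{p/2})|^2_\omega\le Cp\int(\chi^2\Theta+|D\chi|^2T)\,U^p .$$

Choose $r<2$ with Sobolev exponent $r^*>2$, and choose $1<r'<r^*/2$. Lemma \ref{Lp}, with the H\"older and Sobolev inequalities, gives
$$\|\chi^2U^p\|_{L^{r^*/2}}\le Cp\,(1+\sup|D\chi|^2)\,\|U^p\|_{L^{r'}(\operatorname{supp}\chi)} .$$
By Moser iteration, $U$ is bounded on a smaller ball in terms of a local $L^1$ norm of $U$. That norm is bounded, as one sees by integrating $\square e^F=e^F(|\p F|^2-\cS(u))$ against $\chi\,\omega^N$.

Thus $\omega$ is uniformly equivalent to $\hat\omega$, and $F$ is Lipschitz. A bounded solution of $\det\Phi_{i\bar j}=e^F$ with bounded Laplacian and H\"older continuous $F$ satisfies interior $C^{2,\alpha}$ estimates \cite{Wa}. Since $\xi$ is expressed by first derivatives of $\Phi$, Schauder estimates for the system
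\begin{equation}\label{system}
\log\det\Phi_{i\bar j}=F,\qquad\square F=-\cS(u)(\xi)
\end{equation}
bound all derivatives of $\Phi$.

Lemma \ref{dict} now gives \eqref{guil}, with uniform bounds, on a neighbourhood of $\xi$ of fixed size. Passing to a box containing $\xi$ is a bounded change of coordinates. It only moves terms $l_i\log l_i$ with $l_i(\xi)\ge c$ into or out of $h$. So $u$ is regular with uniform constants.
\end{proof}

\section{\bf Proof of Theorem \ref{main}}\label{proof}

We keep the weight $\D$. Suppose that $u\in\mathbf S$ and $\cS(u)=A$. Lemma \ref{tensor}, with $\gamma=u_0^{-1}-u^{-1}$, shows that $A$ is admissible and that
$$\cL_A(f)=\int u^{ij}f_{ij}\,d\mu\ge\lambda\cM(f).$$
So (1) implies (3). Clearly (3) implies (2). We prove that (2) implies (1) by the continuity method.

Let $A$ be admissible, and put $B=A-A_0$ and $A_t=A_0+tB$. Call $t$ \emph{solvable} if $\cS(u_t)=A_t$ for some $u_t=u_0+v_t\in\mathbf S$ with $v_t\in\cH$. The value $0$ is solvable.

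\subsection{Openness}

\begin{lemma}\label{smooth}
On a box, and for $m\ge4$, the map $h\mapsto\cS(u)$ is smooth from invariant $C^{m,1/2}$ functions to $C^{m-4,1/2}$. Its derivatives are uniformly bounded on bounded sets where $\mathsf G\ge c$.
\end{lemma}

\begin{proof}
For $i>k$, read $\p_{z_i}$ and $\p_{\bar z_i}$ as $\p_{\xi_i}$. Then $\mathsf G_{ij}=h_{z_i\bar z_j}$, with an additional term $1-h_i$ when $i=j\le k$. By \eqref{whit}, $h\mapsto\mathsf G$ is a bounded affine map into $C^{m-2,1/2}$.

Put $\Gamma=\D\mathsf G^{-1}$, so that $\D u^{ij}=z_i\bar z_j\Gamma_{ij}$. For fixed $i$ and $j$,
$$\p_{\xi_i}\p_{\xi_j}(\D u^{ij})=\p_{\bar z_i}\p_{z_j}\Gamma_{ij},$$
with an additional term $\p_{\xi_i}\Gamma_{ii}$ when $i=j\le k$. By \eqref{whit} again, this is a bounded linear function of $\Gamma$ with values in $C^{m-4,1/2}$.
\end{proof}

Let $u=u_0+v$, with $\mathsf G\ge c$ and with $[v]'_{m,a}$ bounded. Lemma \ref{smooth} and \eqref{schauder} give
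\begin{equation}\label{nonlin}
[v]_{m,a}\le C\big(|\cS(u)-A_0|'_{m-4,a}+([v]'_{m,a})^2+\varepsilon_a(v)\big).
\end{equation}

\begin{lemma}\label{inS}
If $u=u_0+v$ is regular, $v\in\cH$ and $\cS(u)=A_t$, then $u\in\mathbf S$.
\end{lemma}

\begin{proof}
Interpolation between \eqref{Ta} and the bound for a high derivative gives $([v]'_{m,a})^2\le C\varepsilon_a(v)$. Now sum the squares of \eqref{nonlin} with the weights $J_a$.
\end{proof}

\begin{lemma}\label{open}
The set of solvable $t$ is open.
\end{lemma}

\begin{proof}
Take $m=20$. Near $v_t$, the map
$$v\longmapsto\cS(u_0+v)-A_0=\dd\big(u_0^{-1}-(u_0+v)^{-1}\big)$$
is $C^1$ from $\mathcal X^m$ to $\mathcal Y^m$. For the first norm in \eqref{Y} this follows from Lemma \ref{smooth} and $J_a\ge c$. For the second, the tensor in brackets is a $C^1$ function of $v$ with values in $L^2$.

Lemma \ref{iso} and the inverse function theorem give solutions in $\mathcal X^m$ for nearby parameters. In their own coordinates \eqref{hol}, these solutions have $\Phi$ uniformly bounded in $C^6$ and $(\Phi_{i\bar j})\ge c$. Schauder theory for \eqref{system} and Lemma \ref{dict} show that they are regular. Lemma \ref{inS} finishes the proof.
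\end{proof}

\subsection{Closedness}

Let $s$ and $t$ be solvable. Pairing the decaying tensor $u_s^{-1}-u_t^{-1}$ with $D^2(v_t-v_s)$ gives
\begin{equation}\label{energy}
\int_\Delta\cE(u_s,u_t)\,d\mu=(t-s)\langle B,v_t-v_s\rangle .
\end{equation}
The same identity shows that $v_t$ is unique modulo affine functions.

With $\Psi(t)=\min(t,t^2)$ we have $\Psi(|D^2v_t|)\le C\cE(u_0,u_t)$. Put $E_t=\int\cE(u_0,u_t)\,d\mu$. Lemma \ref{poinc} and $J_a\ge c$ give $[Pv_t]_{m,a}\le C(1+E_t)$, and therefore
\begin{equation}\label{Pv}
J_a[Pv_t]_{m,a}^2\le C_m(1+E_t)\int_{Q_a^*}\cE(u_0,u_t)\,d\mu .
\end{equation}

The next proposition completes the proof of Theorem \ref{main}.

\begin{prop}\label{alt}
Let $A$ be admissible, and suppose that $1$ is not solvable. Then there are $t_*\in(0,1]$ and a non-affine $f\in\cC$ such that all $t\in[0,t_*)$ are solvable, $\cL_{A_{t_*}}(f)=0$, and $\cL_A(f)\le0$.
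\end{prop}

\begin{proof}
By Lemma \ref{open} there is a first value $t_*>0$ which is not solvable. Take $t_j\uparrow t_*$, and write $u_j,v_j,E_j$ for the corresponding objects. Normalize $v_j$ by $\pi_{a_0}v_j=0$ for one fixed box.

\smallskip
{\bf Case 1.} \emph{The $E_j$ are bounded.} We show that $t_*$ is then solvable, a contradiction.

Since $E_j=t_j\langle B,v_j\rangle$, \eqref{energy} gives $\int\cE(u_i,u_j)\,d\mu\le C|t_i-t_j|$. At points where $|D^2v_i|\le1/2$,
$$\cE(u_0,u_j)\le C\big(\cE(u_i,u_j)+|D^2v_i|^2\big).$$
Given $\epsilon>0$, choose first a large $i$ and then a large compact set $K$. We obtain
\begin{equation}\label{tight}
\int_{\Delta\setminus K}\cE(u_0,u_j)\,d\mu\le\epsilon\qquad\text{for all }j\ge i .
\end{equation}
By \eqref{Pv}, \eqref{tight} and the Arzel\`a--Ascoli theorem, a subsequence of $Pv_j$ converges in $\mathcal X^4$.

Fix a large $i$ in this subsequence, and choose $\psi\in C_c^\infty(\bar\Delta)$ close to $v_i$ in $\cH$. Then $|D^2P(v_j-\psi)|\le1/2$ everywhere, for all $j\ge i$. So the potentials
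$$\hat u_j=u_0+P(v_j-\psi)$$
are uniformly regular, and $\rho_j=u_j-\hat u_j=v_j-Pv_j+P\psi$.

Condition (a) of Theorem \ref{apriori} holds because $u_j\in\mathbf S$. Conditions (b) and (c) follow from Lemma \ref{poinc} and \eqref{tight}. So the $u_j$ are uniformly regular. In particular $|D^2v_j|^2\le C\cE(u_0,u_j)$. A subsequence of $v_j$ converges smoothly on compact subsets of $\bar\Delta$ and weakly in $\cH$. By Lemma \ref{inS}, $t_*$ is solvable.

\smallskip
{\bf Case 2.} \emph{$E_j\to\infty$ along a subsequence.} Put $f_j=v_j/E_j$ and $\cE_j=\cE(u_0,u_j)$. We have $|D^2v_j|\le C(\sqrt{\cE_j}+\cE_j)$. By Lemma \ref{poinc}, a subsequence of $f_j$ converges in $L^1_{\rm loc}(\bar\Delta)$ to a function $f$. It is convex, because $f_j+u_0/E_j$ is convex.

The trace of $D^2v_j$ with respect to $D^2u_0$ is at most $\cE_j+n$. Hence $\cM(f)\le1$, and Lemma \ref{poinc} gives $f-Pf\in L^1$. By \eqref{Pv}, $Pf_j$ is bounded in $\cH$, so $Pf\in\cH$. Thus $f\in\cC$.

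Write $B=\dd\gamma$ with $\gamma$ decaying. By \eqref{energy}, $t_j\int\gamma\cdot D^2f_j\,d\mu=1$. Let $\zeta$ be a finite sum of the $\zeta_a$. By Lemma \ref{ibp},
$$\int\zeta\gamma\cdot D^2f_j\,d\mu=\int f_j\dd(\zeta\gamma)\,d\mu\longrightarrow\int\zeta\gamma\cdot D^2f\,d\mu .$$
The remaining part satisfies
$$\Big|\int(1-\zeta)\gamma\cdot D^2f_j\,d\mu\Big|\le C\|\gamma\|_{L^2}E_j^{-1/2}+C\sup_{\{\zeta\ne1\}}|\gamma| .$$
Letting $\zeta\uparrow1$, we conclude that $t_*\int\gamma\cdot D^2f\,d\mu=1$. So $f$ is not affine, and $\cL_{A_{t_*}}(f)=\cM(f)-1\le0$.

On the other hand $\cL_{A_t}(f)\ge0$ for $t<t_*$, since these values are solvable. Hence $\cL_{A_{t_*}}(f)=0$, and $\cL_A(f)=1-1/t_*\le0$.
\end{proof}

\section{\bf Scalar curvatures on homogeneous toric bundles}\label{bundles}

We use the following facts from \cite{D2,CHLLS}; see also \cite[\S5]{LLS}. Let $G/K$ be a flag manifold of a compact semisimple group, and let $K$ act on $M$ through a surjection onto $T^n$. The positive roots of $G/K$ determine affine functions $D_\alpha$, which are required to be positive on $\bar\Delta$. The Duistermaat--Heckman polynomial is $\D=\prod D_\alpha$.

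Every potential $u$ determines a $(G,T^n)$-invariant K\"ahler metric $\mathcal G_u$ on $G\times_KM$. It restricts to $g_u$ on the fibres and has coefficients $D_\alpha$ in the horizontal directions. Its scalar curvature is
$$-\D^{-1}(\D u^{ij})_{ij}+h_G=\cS(u)+h_G ,$$
where $h_G$ is a function on $\bar\Delta$ that does not depend on $u$. These statements are local over $\bar\Delta$, so they hold for non-compact fibres.

We say that $\mathcal G_u$ is asymptotic to $\mathcal G_{u_0}$ if $u\in\mathbf S$. This means that $g_u$ is asymptotic to $g_0$ for the volume weighted by $\D$.

\begin{proof}[Proof of Theorem \ref{bundlethm}]
The metric $\mathcal G_u$ has scalar curvature $A+h_G$ exactly when $\cS(u)=A$. Section \ref{proof} shows, for every weight \eqref{weight}, that this equation has a solution in $\mathbf S$ if and only if $(\Delta,\D,A)$ is relatively $\widehat K$-polystable.
\end{proof}

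Condition \eqref{weight} is automatic when $M$ is compact. It is also automatic for flat $\C^n$, where $G\times_KM$ is a sum of line bundles. Indeed, $D_\alpha$ then has nonnegative coefficients, so $|\nabla D_\alpha|^2\le CD_\alpha$.

\section{\bf Destabilizing functions}\label{destab}

We write $O(r^\lambda)$ for a tensor whose $m$-th covariant derivative is bounded by $C_mr^{\lambda-m}$ for every $m\ge0$. Let $(Y,g_Y,\omega_Y)$ be a toric K\"ahler cone with compact smooth link and radius $r$. We call $g_0$ \emph{asymptotically conical} if the complement of a compact set in $M$ is equivariantly diffeomorphic to the end of such a cone, with $g_0-g_Y$ and $\omega-\omega_Y$ of order $O(r^{-\nu})$ for some $\nu>0$. In this case we assume $n\ge2$ and $\D=1$.

The polyhedron $\Delta$ then has finitely many facets, and $|\xi|\asymp r^2$ at infinity. Its recession cone is the moment cone $\mathsf C$ of $Y$, which has interior points and contains no line. We translate so that $\bar\Delta\subset\mathsf C$. The entries of $u_0^{-1}$ are at most $C(1+|\xi|)$. For $A$ as in Theorem \ref{AC} we have $A=A_Y+o(1/|\xi|)$, where the scalar curvature $A_Y$ of the cone is homogeneous of degree $-1$.

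The metrics $g_0/s$, $s\ge1$, have uniformly bounded geometry on $\{r\ge c\sqrt s\}$. So the local estimates \eqref{Ta} and \eqref{nonlin}, and Lemma \ref{smooth}, apply to them there.

\subsection{Behaviour at infinity}

\begin{lemma}\label{approx}
One can change $g_0$ by $O(r^{-\nu'})$, for some $\nu'>0$, so that $A$ is admissible and $A-A_0=O(r^{-2-n})$.
\end{lemma}

\begin{proof}
We use the Fredholm theory of \cite{LM} for $L=L_{u_0}$. It says that, for $\lambda$ outside a discrete set, the equation $Lv=B$ with $B=O(r^{\lambda-4})$ has a solution $v=O(r^\lambda)$ provided that $B$ is orthogonal to all solutions $\psi=O(r^{4-2n-\lambda})$ of $L\psi=0$.

Take $B=A-A_0$ and $\lambda=2-\nu'$, with a generic $\nu'\in(0,\min(\nu,n))$. By averaging, we need only consider invariant $\psi$. Since $\nu'<n$, integration by parts gives $D^2\psi=0$. As $\psi$ decays, it vanishes. So there is a solution $v$, which we may take to be invariant.

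Let $\zeta$ be a cutoff function at a large scale, and put $u_0'=u_0+(1-\zeta)v$. Then
$$A-\cS(u_0')=L(\zeta v)+\dd\gamma ,$$
where $\gamma$ is the quadratic remainder in the expansion of the inverse Hessian. We have $|\gamma|\le Cr^{-2\nu'}$, and Lemma \ref{smooth} gives $\dd\gamma=O(r^{-2-2\nu'})$.

So we may replace $u_0$ by $u_0'$, and the decay rate $\nu$ of $B$ by $2\nu'$. After finitely many steps we can take $\nu'>n/2$. Then $\gamma\in L^2$, and \eqref{Y} holds by Lemma \ref{ibp}.
\end{proof}

\begin{lemma}\label{decay}
If $u=u_0+v\in\mathbf S$ and $\cS(u)-A_0=O(r^{-2-n})$, then $g_u-g_0=O(r^{-n/2})$.
\end{lemma}

\begin{proof}
Fix $m\ge4$. Let $\mathcal N(p,s)$ be the $C^{m,1/2}$ norm of $v/s$, modulo affine functions, on the unit ball of $g_0/s$ about $p$. Doubling $s$ increases such norms by at most a fixed factor, after taking the supremum over nearby centres. So for $r(p)\ge C\sqrt s$, \eqref{nonlin} gives
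$$\mathcal N(p,2s)\le C_2\Big(\sup_{r\ge r(p)/2}\big(|D^2v|+r^{-n}\big)+\sup_{d(p',p)\le C_2\sqrt s}\mathcal N(p',s)^2\Big),$$
provided that the last supremum is at most $1$. Here $C_2\ge1$.

Both $|D^2v|$ and $\mathcal N(p,1)$ tend to zero at infinity. For large $r_0$ and $C_3$, induction on $k$ shows that
$$\mathcal N(p,2^k)\le\frac1{2C_2}\qquad\text{whenever }r(p)\ge r_0+C_32^{k/2}.$$
Thus, for every $m$, these norms are bounded at the scale $s\asymp r^2$. At this scale the mean of $|D^2v|$ is at most $Cr^{-n}$, because $D^2v\in L^2$. Interpolating as in Lemma \ref{inS} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{AC}}

\begin{lemma}\label{null}
In the setting of Theorem \ref{AC}, let $A$ be admissible. After subtracting an affine function, the function $f$ of Proposition \ref{alt} is Lipschitz and has compact support.
\end{lemma}

\begin{proof}
Let $\cL$ denote the functional \eqref{LA} for $A_{t_*}$. If $M$ is compact, then $\cL\ge0$ on $\cC$ and $\cL(f)=0$, and only Step 4 is needed.

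\smallskip
{\bf Step 1.} Let $\cC_0$ be the set of convex functions $w$ with
$$\int_\Delta\Big(|Dw|+\frac{|w|}{1+|\xi|}\Big)d\mu<\infty ,$$
where $Dw$ is the Euclidean gradient. We first show that $f-\ell\in\cC_0$ for some affine $\ell$.

For large dyadic $R$, apply \eqref{Ta} for $g_0/R$ on the annulus $\{R\le|\xi|\le4R\}$. This gives affine functions $\ell_R$ such that the integral of $|D(f-\ell_R)|+|f-\ell_R|/R$ over the annulus is at most $m_R$, where $\sum m_R\le C\cM(f)$. It follows that
$$|\ell_R-\ell_{2R}|\le CR^{1-n}(m_R+m_{2R})\qquad\text{on }\{|\xi|\le4R\}.$$
So $\ell_R$ converges to some $\ell$. The corresponding integral for $\ell_R-\ell$ is at most $C\sum_{R'\ge R}(R/R')^{n-1}m_{R'}$. This is summable in $R$, since $n\ge2$. We replace $f$ by $f-\ell$.

Let $w\in\cC_0$, and fix a direction in the interior of $\mathsf C$. Along almost every ray in this direction, $w$ must decrease to $0$. Hence $w\ge0$, $w$ is non-increasing in the directions of $\mathsf C$, and $w$ is integrable on $\p\Delta$. Comparing total variations along these rays shows that every convex $w'$ with $0\le w'\le w$ also lies in $\cC_0$.

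Apply Lemma \ref{ibp} to $\chi(\xi/R)\,w$, with $\chi$ a cutoff function. The error terms are at most $C\int_{|\xi|\ge R}(|Dw|+w/|\xi|)\,d\mu$, which tends to zero. So \eqref{LA} and \eqref{Lgamma} agree on $\cC_0$. In particular $\cL(f)=0$. Taking $\gamma=u_0^{-1}-u_t^{-1}$ and letting $t\uparrow t_*$, we also get $\cL\ge0$ on $\cC_0$. Therefore
\begin{equation}\label{minimal}
\cL(f-\tilde f)\le0\qquad\text{for every convex }\tilde f\text{ with }0\le\tilde f\le f .
\end{equation}

\smallskip
{\bf Step 2.} Let $\mathbf v\notin\mathsf C$ be a unit vector within distance $\epsilon$ of $\mathsf C$. Put
$$\tilde f(\xi)=\inf\{f(\xi-t\mathbf v):\ t\ge0,\ \xi-t\mathbf v\in\Delta\},\qquad w=f-\tilde f .$$
The function $\tilde f$ is convex. A line parallel to $\mathbf v$ meets $\Delta$ in a bounded segment, which we parametrize by arc length $t\in(0,t_1)$. On it $w$ is convex, nonnegative, and tends to $0$ as $t\to0$. So $w(t)\le tw(t_1)/t_1$.

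A linear function that is positive on $\mathsf C\setminus\{0\}$ increases at a definite rate along $\mathbf v$. Hence $|A_{t_*}|\le C/(1+t)$ on the segment, and $\int|A_{t_*}|\,w\,dt\le Cw(t_1)$.

If the segment ends on $\{l_i=0\}$, then $-C\epsilon\le dl_i(\mathbf v)<0$ and $d\mu=|dl_i(\mathbf v)|\,dt\,d\sigma$. Consequently
$$\cL(w)\ge(1-C\epsilon)\int_{\p\Delta}w\,d\sigma .$$
For small $\epsilon$, \eqref{minimal} forces $w=0$. So $f$ is non-increasing in all directions near $\mathsf C$. It follows that
\begin{equation}\label{mono}
f(\xi')\le f(\xi)\qquad\text{whenever }|\xi'|\ge C|\xi| .
\end{equation}

\smallskip
{\bf Step 3.} By \eqref{mono}, $f$ has compact support if it vanishes at some point of $\Delta$. Suppose instead that $f>0$ in $\Delta$, and extend $f$ to $\bar\Delta$ by lower semicontinuity. Take $\tilde f=(f-s)_+$ in \eqref{minimal}. This gives $\int_0^s\cL(1_{\{f>s'\}})\,ds'\le0$ for every $s>0$. So $\cL(1_{\{f>s_k\}})\le0$ for some sequence $s_k\downarrow0$.

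The distance $R_k$ from $0$ to $\{f\le s_k\}$ tends to infinity. Along a subsequence, the sets $\{f\le s_k\}/R_k$ converge to a closed convex set $Z\subset\mathsf C$, with $0\notin Z$ and $Z+\mathsf C\subset Z$. By \eqref{mono}, $\Omega=\mathsf C\setminus Z$ is bounded. Let $\cL_Y$ be the functional \eqref{LA} of $(\mathsf C,A_Y)$. Fatou's lemma on the boundary and dominated convergence in the interior give
$$\cL_Y(1_\Omega)\le\liminf R_k^{1-n}\cL(1_{\{f>s_k\}})\le0 .$$

The gauge $\mathsf p(\xi)=\sup\{t:\xi\in tZ\}$ is concave and upper semicontinuous on the polyhedral cone $\mathsf C$, hence continuous. So
$$\psi=(1-\mathsf p)_+=\int_0^11_{t\Omega}\,dt$$
is convex and continuous, has compact support, and is not affine. By homogeneity, $\cL_Y(\psi)=\cL_Y(1_\Omega)/n\le0$.

However, $u_0^{-1}\ge cRI$ on the $R$-fold dilate of any compact subset of the interior of $\mathsf C$, for large $R$. So Lemma \ref{ibp} gives
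$$\cL_Y(\psi)=\lim_{R\to\infty}R^{1-n}\cM\big(\psi(\cdot/R)\big)>0 .$$
This contradiction shows that $f$ has compact support.

\smallskip
{\bf Step 4.} We may assume that $f\ge f(o)=0$ for some $o\in\Delta$. Following \cite{LLS}, let $f_h$ be the supremum of the affine functions $\ell\le f$ with $\ell(o)\ge-h$. These have bounded slopes. So $f_h$ is Lipschitz, and $0\le f_h\le f$.

Along a ray from $o$, $f_h$ equals $f$ until the supporting lines of $f$ take the value $-h$ at $o$. From then on it follows that supporting line. So $w=f-f_h$ is non-decreasing on rays, and it vanishes on the rays that do not reach $\p\Delta$.

Given $\epsilon>0$, for large $h$ the function $w$ vanishes on $o+(1-\epsilon)(\bar\Delta-o)$. Polar coordinates give $\int_\Delta w\,d\mu\le C\epsilon\int_{\p\Delta}w\,d\sigma$. For small $\epsilon$ we get
$$0\ge\cL(w)\ge\frac12\int_{\p\Delta}w\,d\sigma .$$
Hence $f=f_h$.
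\end{proof}

\begin{proof}[Proof of Theorem \ref{AC}]
Trivially (3) implies (2), and (2) implies (1) by Lemma \ref{ibp}. Assume (1). If $M$ is compact, then $\cL_A$ vanishes on affine functions, so $A$ is admissible. Otherwise we make $A$ admissible by Lemma \ref{approx}. By Lemma \ref{null}, the function $f$ of Proposition \ref{alt} would violate (1). So $\cS(u)=A$ has a solution in $\mathbf S$, and Lemma \ref{decay} gives (3).
\end{proof}

Step 4 is valid for any weight when $M$ is compact. So the theorem of \cite{LLS} on bundles with compact fibre is also recovered.

\subsection{A condition at infinity is needed}

In both examples $A=-H^{ij}_{\ \ ij}$, where $H$ is a smooth tensor with the boundary behaviour of an inverse Hessian. As in Lemma \ref{ibp}, $\cL_A(\psi)=\int H^{ij}\psi_{ij}\,d\mu$ for compactly supported $\psi$.

\begin{example}\label{ex1}
Let $\bar\Delta=[0,\infty)\times[0,2]$, and put
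$$k=\tfrac12\xi_2(2-\xi_2)(1-\xi_2)^2,\qquad H=\operatorname{diag}\Big(1-e^{-\xi_1},\ \frac k{1+e^{\xi_1}k}\Big).$$
A nonzero convex function with compact support has $f_{11}\ne0$. So condition (1) of Theorem \ref{AC} holds.

Let $f_R=(1-\xi_2-\xi_1/R)_+$. We have $H^{22}\le e^{-\xi_1}$, and $H^{22}=0$ on $\{\xi_2=1\}$. Integrating along the crease of $f_R$ gives
$$\cL_A(f_R)=\int_0^R\big(H^{22}+R^{-2}H^{11}\big)\,d\xi_1\longrightarrow0 .$$
A solution of $\cS(u)=A$ would give $\liminf\cL_A(f_R)\ge\int_0^1u^{22}(\xi_1,1)\,d\xi_1>0$. So no toric metric has scalar curvature $A$.
\end{example}

\begin{example}\label{ex2}
Even uniform positivity is not enough. Let $\Delta=\R^n$ with $n\ge2$, let $u_0=|\xi|^2/2$, and put
$$H^{ij}=\delta_{ij}+\frac{|\xi|^2\delta_{ij}-\xi_i\xi_j}{n(n-1)} .$$
Then $A\equiv1$ and $H\ge u_0^{-1}$. So $\int H^{ij}f_{ij}\,d\mu\ge\cM(f)$ for every convex $f$.

Suppose that $\cS(u)=1$, and normalize $u$ by $u\ge u(0)=0$. Put $\psi=(h-u)_+^2$, so that $u^{ij}\psi_{ij}\ge-2n(h-u)_+$. By Lemma \ref{ibp}, the function $I(h)=\int(h-u)_+^2\,d\mu$ satisfies $I\le nI'$. So $I$ grows exponentially. But $u$ grows at least linearly, which gives $I(h)\le Ch^{n+2}$ for large $h$. Hence there is no solution.
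\end{example}

\end{document}
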